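\documentclass[oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\def\O{{\Omega}}
\def\n{{\nabla}}
\def\p{{\varphi}}
\def\R{{\mathbb R}}
\def\F{{\mathcal F_\mu}}
\def\M{{\mathcal M_{m_0,\kappa}(\Omega)}}
\def\tmm{{\theta_{m,\mu}}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{A short proof of the strict convexity of the total population size in logistic models with large diffusivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the total size of a population governed by the steady diffusive logistic equation, viewed as a function of a resource distribution with prescribed mass and pointwise bounds. Mazari, Nadin and Privat proved, by a power series expansion, that this function is strictly convex for large diffusivities, so that its maximizers are bang-bang. We give a short proof of their theorem. It rests on an exact identity between two steady states, which provides a strict supporting hyperplane at every admissible distribution. The steady state is neither expanded nor differentiated with respect to the resources. The argument also yields an explicit threshold for the diffusivity, independent of the total amount of resources.
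\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivations and state of the art}\label{sec:motiv}

This article concerns the way resources should be placed in a habitat in order to sustain the largest population. The habitat is a bounded connected open set $\O\subset\R^n$, $n\geq 1$, of class $\mathcal C^2$. Given a diffusivity $\mu>0$ and a resource distribution $m$, the equilibrium density $\tmm$ is the positive solution of
\begin{equation}\tag{LDE}\label{LDE}
\left\{
\begin{array}{ll}
\mu\Delta\theta+\theta(m-\theta)=0&\text{in }\O,\\[1mm]
\frac{\partial\theta}{\partial\nu}=0&\text{on }\partial\O.
\end{array}
\right.
\end{equation}
Writing $\fint_\O=\frac1{|\O|}\int_\O$ and fixing $0<m_0<\kappa$, we define the total population size and the admissible class by
$$
\F(m)=\fint_\O\tmm,\qquad
\M=\left\{m\in L^\infty(\O):\ 0\leq m\leq\kappa\text{ a.e.},\ \fint_\O m=m_0\right\}.
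$$

Lou showed in \cite{Lou06} that the constant distribution minimizes $\F$, and asked in \cite{Lou08} for a description of the maximizers. The computations of Ding, Finotti, Lenhart, Lou and Ye \cite{DFLLY} suggested that they are \emph{bang-bang}, that is, equal to $0$ or $\kappa$ almost everywhere. Nagahara and Yanagida \cite{NY} treated the case of Riemann integrable maximizers. Two methods are known which need no such regularity assumption.
\begin{enumerate}
\item \textbf{Power series.} Mazari, Nadin and Privat \cite[Theorem 1]{MNP20} proved that $\F$ is strictly convex on $\M$ when $\mu$ is large. They expand $\tmm$ in powers of $1/\mu$ and differentiate the resulting infinite system twice with respect to $m$. They then establish six families of estimates by induction, with the help of gradient bounds in $L^1$, $L^r$ and $L^\infty$, and finally sum the series. We know of no other proof of the convexity.
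\item \textbf{High frequency perturbations.} The same authors later obtained the bang-bang property for every $\mu>0$ in \cite{MNP22}. They write the second derivative of $\F$ as a weighted Dirichlet energy plus a term of order zero. A spectral decomposition then provides one perturbation for which the energy dominates. This gives a direction of positive curvature, rather than convexity. The technique was adapted in \cite{MRB} to prove the concavity of a harvesting functional in a perturbative regime. Ferreri, Mazari-Fouquer and Prunier \cite{FMP} recently obtained the bang-bang property for a large class of bilinear problems, working with the Hamilton--Jacobi equation satisfied by $\log\tmm$.
\end{enumerate}

Our purpose is to prove the whole of \cite[Theorem 1]{MNP20} by a direct comparison of two steady states. We need no differentiability of $m\mapsto\tmm$, no asymptotic expansion, no spectral decomposition, and no regularity beyond $W^{1,2}(\O)\cap L^\infty(\O)$.

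\subsection{Main result}

The problem under study is the following.
\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}
\textbf{Optimal design problem.} \textit{Given $\mu>0$ and $0<m_0<\kappa$, solve}
\begin{equation}\tag{$\mathcal P_\mu$}\label{P}
\sup_{m\in\M}\F(m).
\end{equation}
\end{minipage}}
\end{center}
In the statement below, $K_\O$ is the constant, depending only on $\O$, of the two classical inequalities \eqref{PW} and \eqref{osc}.

\begin{theorem}\label{thm}
Let $n\geq1$, $\kappa>0$, $m_0\in(0,\kappa)$, and set $\mu^*=8\kappa K_\O$. If $\mu\geq\mu^*$, then $\F$ is strictly convex on $\M$, and every solution of Problem \eqref{P} is bang-bang.
\end{theorem}

This is the theorem of Mazari, Nadin and Privat, with an explicit value, independent of $m_0$, in place of their threshold $\mu^*(\O,\kappa,m_0)$.

We shall in fact construct, for each $m\in\M$, a bounded function $\p_{m,\mu}$ such that, when $\mu\geq\mu^*$,
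\begin{equation}\label{support}
\F(\tilde m)\geq\F(m)+\fint_\O\p_{m,\mu}\,(\tilde m-m)+\frac{\mu}{12}\fint_\O\left|\n\log\frac{\theta_{\tilde m,\mu}}{\tmm}\right|^2
\qquad\text{for all }\tilde m\in\M.
\end{equation}

\subsection{Tools and notations}\label{sec:tools}

Equations are understood in the weak sense. The symbols $\inf$ and $\sup$, applied to a function, denote its essential bounds on $\O$. Apart from the Lax--Milgram theorem, we use only the following standard facts.

\paragraph{Well-posedness.} For $m\in\M$ and $\mu>0$, Equation \eqref{LDE} has a unique positive solution $\tmm\in W^{1,2}(\O)$, and
\begin{equation}\label{wp}
0<\inf\tmm\leq\sup\tmm\leq\kappa.
\end{equation}
This is the result which makes $\F$ well defined; see \cite{BHR,CC}.

\paragraph{Two inequalities for the Laplacian.} There is a constant $K_\O>0$ with the two properties below. The first is the Poincar\'e--Wirtinger inequality
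\begin{equation}\label{PW}
\fint_\O\left(u-\fint_\O u\right)^2\leq K_\O\fint_\O|\n u|^2\qquad\text{for all }u\in W^{1,2}(\O).
\end{equation}
The second is that, if $f\in L^\infty(\O)$ and if $u\in W^{1,2}(\O)$ solves $-\Delta u=f$ with homogeneous Neumann conditions, then
\begin{equation}\label{osc}
\sup u-\inf u\leq K_\O\Vert f\Vert_{L^\infty(\O)}.
\end{equation}
For completeness, a proof of \eqref{osc} is recalled in Appendix \ref{app}.

\section{Proof of the main result}

Throughout this section, $m$ and $\tilde m$ are arbitrary elements of $\M$, and we write
$$
\theta=\tmm,\quad\tilde\theta=\theta_{\tilde m,\mu},\quad w=\log\theta,\quad\tilde w=\log\tilde\theta,\quad z=\tilde w-w.
$$
By \eqref{wp}, all these functions lie in the algebra $W^{1,2}(\O)\cap L^\infty(\O)$.

\subsection{An exact formula for the increments of $\F$}

In this subsection, $\mu>0$ is arbitrary. Testing \eqref{LDE} against $\psi/\theta$ gives
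\begin{equation}\label{logform}
\fint_\O(\theta-m)\psi=\mu\fint_\O\left(\psi|\n w|^2-\n w\cdot\n\psi\right)
\qquad\text{for all }\psi\in W^{1,2}(\O)\cap L^\infty(\O).
\end{equation}
The case $\psi=1$ is Lou's identity \cite{Lou06}:
\begin{equation}\label{Lou}
\F(m)=m_0+\mu\fint_\O|\n w|^2.
\end{equation}
We shall use one other test function, which depends on $m$ but not on $\tilde m$.

\begin{lemma}\label{lem}
Let $a=\inf\theta$ and $b=\sup\theta$. There exists $\p=\p_{m,\mu}\in W^{1,2}(\O)$ such that $(a/b)^2\leq\p\leq(b/a)^2$ and
\begin{equation}\label{adj}
\mu\fint_\O(\n\p-2\p\n w)\cdot\n\psi=\fint_\O(1-\p)\theta\psi\qquad\text{for all }\psi\in W^{1,2}(\O).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{wp} and the Lax--Milgram theorem, there exists $q\in W^{1,2}(\O)$ such that
$$
\mu\fint_\O\theta^2\,\n q\cdot\n\psi+\fint_\O\theta^3\left(q-\theta^{-2}\right)\psi=0\qquad\text{for all }\psi\in W^{1,2}(\O).
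$$
Take $\psi=\max(q-a^{-2},0)$ or $\psi=\min(q-b^{-2},0)$. In both cases $\n q\cdot\n\psi\geq0$ and $(q-\theta^{-2})\psi\geq\psi^2$, so that $\psi=0$. Hence $b^{-2}\leq q\leq a^{-2}$. The function $\p=\theta^2q$ has the required properties, since $\n\p-2\p\n w=\theta^2\n q$.
\end{proof}

\begin{proposition}\label{prop}
For every $\mu>0$ and all $m,\tilde m\in\M$,
\begin{equation}\label{identity}
\F(\tilde m)-\F(m)-\fint_\O\p\,(\tilde m-m)=\mu\fint_\O\p|\n z|^2+\fint_\O(1-\p)\left(\tilde\theta-\theta-\theta z\right).
\end{equation}
\end{proposition}

\begin{proof}
Write \eqref{logform} for $\tilde m$ and for $m$, both times with $\psi=\p$, and subtract. Since $|\n\tilde w|^2-|\n w|^2=|\n z|^2+2\n w\cdot\n z$, we find
\begin{align*}
\fint_\O\p\,(\tilde\theta-\theta)-\fint_\O\p\,(\tilde m-m)
&=\mu\fint_\O\p|\n z|^2-\mu\fint_\O(\n\p-2\p\n w)\cdot\n z\\
&=\mu\fint_\O\p|\n z|^2-\fint_\O(1-\p)\theta z,
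\end{align*}
where the second line is \eqref{adj} with $\psi=z$. Now add $\fint_\O(1-\p)(\tilde\theta-\theta)$ to both sides.
\end{proof}

\begin{remark}
Up to sign conventions, $\theta q$ is the adjoint state of \cite{DFLLY,MNP20} and $\p$ is the associated switching function. The function $q$ appears in \cite{MNP22}, and the switching function is studied in the logarithmic variable in \cite{FMP}. Expressing a finite increment of the cost through an adjoint state is a classical device in optimal control; see for instance \cite[Proposition 3.1]{ABK}. Identity \eqref{identity} may be seen as a counterpart, for finite increments, of the second derivative formula of \cite{MNP22}. For $m\equiv m_0$, one has $\p\equiv1$ and it reduces to \eqref{Lou}.
\end{remark}

\subsection{Proof of Theorem \ref{thm}}

Assume that $\mu\geq8\kappa K_\O$, and set
$$
D=\mu\fint_\O|\n z|^2.
$$
We have to show that the first term on the right of \eqref{identity} dominates the second. Step 1 shows that $\p$ is close to $1$, Step 2 bounds the average of $\tilde\theta-\theta-\theta z$ in terms of $D$, and Step 3 combines the two.

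\paragraph{Step 1: pointwise bounds on $\theta$ and $\p$.} We claim that
\begin{equation}\label{bounds}
\tfrac34\leq\p\leq\tfrac43\qquad\text{and}\qquad\tfrac34m_0\leq\theta\leq\tfrac43m_0.
\end{equation}
Let again $a=\inf\theta$ and $b=\sup\theta$. Since $|\theta(m-\theta)|\leq\kappa b$, inequality \eqref{osc} gives $b-a\leq K_\O\kappa b/\mu\leq b/8$. Therefore $(a/b)^2\geq\frac{49}{64}>\frac34$, and the bounds on $\p$ follow from Lemma \ref{lem}. Next, integrating \eqref{LDE} gives $\fint_\O\theta^2=\fint_\O m\theta$. As $m\geq0$, this implies $a^2\leq m_0b$ and $m_0a\leq b^2$, that is,
$$
b\leq(b/a)^2m_0\leq\tfrac43m_0\qquad\text{and}\qquad a\geq(a/b)^2m_0\geq\tfrac34m_0.
$$
This proves \eqref{bounds}. Since $m$ is arbitrary, the bounds on $\theta$ also hold for $\tilde\theta$.

\paragraph{Step 2: estimate of the term of order zero.} We claim that
\begin{equation}\label{zero}
0\leq\tilde\theta-\theta-\theta z\leq(\tilde\theta-\theta)z\qquad\text{and}\qquad\fint_\O(\tilde\theta-\theta)z\leq2D.
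\end{equation}
The convexity of the exponential gives $\theta z\leq\tilde\theta-\theta\leq\tilde\theta z$, which is the first assertion. For the second, write
$$
\tilde\theta-\theta=\ell z,\qquad\text{where }\ell=\int_0^1\theta^{1-t}\,\tilde\theta^{\,t}\,dt\in\left[\tfrac34m_0,\kappa\right].
$$
Because $m$ and $\tilde m$ have the same average, \eqref{Lou} yields
$$
\fint_\O\ell z=\F(\tilde m)-\F(m)=\mu\fint_\O\n(w+\tilde w)\cdot\n z.
$$
By \eqref{Lou} and \eqref{bounds}, both $\mu\fint_\O|\n w|^2$ and $\mu\fint_\O|\n\tilde w|^2$ are at most $m_0/3$. The Cauchy--Schwarz inequality thus gives
$$
\left(\fint_\O\ell z\right)^2\leq\left(\mu\fint_\O|\n(w+\tilde w)|^2\right)D\leq\tfrac43m_0D.
$$
Let $c=\fint_\O z$. Using \eqref{PW}, and bounding a quadratic polynomial in $c$ by its maximum, we obtain
\begin{align*}
\fint_\O\ell z^2&=\fint_\O\ell(z-c)^2+\left(2c\fint_\O\ell z-c^2\fint_\O\ell\right)\\
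&\leq\frac{\kappa K_\O}{\mu}D+\frac{\left(\fint_\O\ell z\right)^2}{\fint_\O\ell}
\leq\left(\frac18+\frac{16}9\right)D\leq2D.
\end{align*}
This proves \eqref{zero}.

\paragraph{Step 3: conclusion.} By \eqref{bounds}, we have $\p\geq\frac34$ and $1-\p\geq-\frac13$. Inserting these bounds and \eqref{zero} into \eqref{identity} gives
$$
\F(\tilde m)-\F(m)-\fint_\O\p\,(\tilde m-m)\geq\frac34D-\frac23D=\frac D{12},
$$
which is \eqref{support}. If $D=0$, then $\fint_\O\ell z^2=0$ by \eqref{zero}. In that case $\tilde\theta=\theta$, and \eqref{LDE} forces $\tilde m=m$. Consequently,
\begin{equation}\label{strict}
\F(\tilde m)>\F(m)+\fint_\O\p_{m,\mu}\,(\tilde m-m)\qquad\text{whenever }\tilde m\neq m.
\end{equation}

Let $m_1\neq m_2$ belong to $\M$, let $t\in(0,1)$, and put $m=(1-t)m_1+tm_2$. Apply \eqref{strict} with $\tilde m=m_1$ and with $\tilde m=m_2$, and add the two inequalities with weights $1-t$ and $t$. The linear terms cancel, leaving
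$$
(1-t)\F(m_1)+t\F(m_2)>\F(m).
$$
Thus $\F$ is strictly convex on $\M$.

Finally, suppose that $m\in\M$ is not bang-bang. For some $\varepsilon>0$, the set $\{\varepsilon<m<\kappa-\varepsilon\}$ contains two disjoint subsets of the same positive measure. Let $h$ be equal to $\varepsilon$ on the first, to $-\varepsilon$ on the second, and to $0$ elsewhere. Then $m\pm h\in\M$ and $\F(m+h)+\F(m-h)>2\F(m)$, so that $m$ does not solve \eqref{P}.\qed

\section{Conclusion and further comments}

\subsection{The one-dimensional case}

Let $\O=(0,L)$. If $-u''=f$ and $u'(0)=u'(L)=0$, then $|u'(x)|\leq\min(x,L-x)\Vert f\Vert_{L^\infty(\O)}$. Hence \eqref{osc} holds with the constant $L^2/4$. The best constant in \eqref{PW} is $L^2/\pi^2$, which is smaller, so that we may take $K_\O=L^2/4$. The total population size is therefore strictly convex as soon as
$$
\mu\geq2\kappa L^2,
$$
whatever the value of $m_0\in(0,\kappa)$.

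\subsection{Comments and open issues}

The regularity of $\partial\O$ enters the proof only through the facts listed in Section \ref{sec:tools}. Theorem \ref{thm} thus holds on every bounded domain where they are available. On the other hand, our argument is confined to the range $\mu\geq\mu^*$. For the bang-bang property at smaller diffusivities, we refer to \cite{MNP22,FMP}.

We close with two questions which the proof leaves unanswered.
\begin{itemize}
\item (for $\O=(0,L)$) The factor $8$ in $\mu^*$ was chosen to keep the arithmetic simple. What is the smallest threshold above which $\F$ is convex for every $m_0$?
\item (for general domains) Can $\mu^*/\kappa$ be bounded in terms of the Poincar\'e--Wirtinger constant alone? Inequality \eqref{osc} is used only once, in Step 1.
\end{itemize}

\appendix
\section{Proof of the oscillation estimate}\label{app}

We prove \eqref{osc} by Stampacchia's truncation method \cite{St}. By homogeneity, we may assume that $|f|\leq1$. After subtracting a median from $u$, we may also assume that the sets $\{u>0\}$ and $\{u<0\}$ have measure at most $|\O|/2$. By the Sobolev--Poincar\'e inequality, there exist $s>2$ and $S>0$, depending only on $\O$, such that $\Vert v\Vert_{L^s(\O)}\leq S\Vert\n v\Vert_{L^2(\O)}$ for every $v\in W^{1,2}(\O)$ vanishing on a set of measure at least $|\O|/2$.

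For $t\geq0$, let $v_t=\max(u-t,0)$, $y(t)=\int_\O v_t$ and $A(t)=|\{u>t\}|$. The function $y$ is Lipschitz, and $y'=-A$ almost everywhere. Testing the equation against $v_t$ gives $\Vert\n v_t\Vert_{L^2(\O)}^2\leq y(t)$. H\"older's inequality then yields $y\leq A^{1-1/s}Sy^{1/2}$, that is,
$$
y\leq S^2A^{1/\gamma},\qquad\text{where }\gamma=\frac{s}{2s-2}<1.
$$
It follows that $y(0)\leq S^2|\O|^{1/\gamma}$, and that $(y^{1-\gamma})'\leq-(1-\gamma)S^{-2\gamma}$ almost everywhere on $\{y>0\}$. Hence $y(T)=0$ for some $T$ depending only on $\O$, which means that $u\leq T$. The same argument applies to $-u$, so that $\sup u-\inf u\leq2T$.

\end{document}
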